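\documentclass[12pt,envcountsect,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\title{Planarizing an Unknown Surface by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Makarychev and Sidiropoulos proved that a stochastic embedding of a genus-$g$
graph into planar graphs, with distortion $O(\log(g+1))$, can be sampled in
polynomial time from the graph alone. Their proof relies on an approximation
algorithm for vertex separators, and on a fixed-parameter algorithm for the genus.

We give a proof that needs neither. A local search, which repeatedly trades at
least seven shortest paths for at most six and only calls a planarity test,
finds at most $24g$ paths whose deletion makes the graph planar. We also give a
short direct construction of the embedding from these paths.
\end{abstract}

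\section{Introduction}

A graph of small genus is close to planar in a metric sense. Sidiropoulos
\cite{Sid10} showed that a graph of genus $g>0$ can be replaced by a random
planar graph in which no distance shrinks, and every distance grows by a factor
of $O(\log(g+1))$ in expectation (see Section~\ref{sec:prelims} for
definitions).

His algorithm starts from a drawing of the graph on a surface. This is a real
restriction, because determining the genus is NP-hard \cite{Tho89}. Makarychev
and Sidiropoulos \cite{MS12} removed the restriction. The purpose of this paper
is to give a simpler proof of their theorem, which is the following.

\begin{theorem}[Main result; Makarychev \& Sidiropoulos \cite{MS12}]\label{thm:main}
Given a graph $G$ of genus $g>0$ with non-negative edge lengths, one can sample
in polynomial time from a stochastic embedding of $G$ into planar graphs with
distortion $O(\log(g+1))$. The algorithm receives neither a drawing of $G$ nor
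the value of $g$, and the polynomial does not depend on $g$.
\end{theorem}

We use three classical tools: Euler's formula for minimum-genus drawings,
planarity testing, and random partitions of \emph{planar} graphs. The original
proof depends on all three as well. Everything else is proved here.

\subsection{Applications}

The theorem transfers approximation algorithms for linear minimization problems
from planar graphs to genus-$g$ graphs, at a cost of $O(\log(g+1))$ in the
ratio; see \cite{Sid10,MS12}. Our proof also improves the main intermediate
result of \cite{MS12}. Given a rooted spanning tree of an $n$-vertex graph, that
paper finds $O(g^2\log^{5/2}n)$ root paths whose deletion leaves a planar graph.
We find at most $24g$ (Lemma~\ref{lem:paths}). Up to the constant, this is the
bound that is known when a drawing is available \cite{Epp03,EW05}.

\subsection{Overview of the Algorithm}

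Fix a shortest-path tree. We maintain a family of root paths whose deletion
leaves a planar graph, starting with all of them. We then look for at most six
root paths whose deletion removes seven of the current endpoints, or leaves them
in planar components. These paths can take the place of the seven old ones. We
repeat this for as long as possible.

A drawing appears only in the analysis. By Euler's formula, the unknown surface
can be cut into at most $4g$ disks, each enclosed by at most six root paths
(Section~\ref{sec:disks}). A disk containing seven endpoints would allow another
exchange, so the search ends with at most $24g$ paths (Section~\ref{sec:search}).

It remains to turn $k$ such paths into an embedding with distortion
$O(\log(k+1))$. In \cite{MS12} this step is quoted from \cite{Sid10}, and a
reader who accepts it can skip Section~\ref{sec:embedding}. There we prove it by
joining copies of the paths, and of the planar remainder, in a tree-like pattern.

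\subsection{Related Work}

Stochastic planarization was introduced by Indyk and Sidiropoulos \cite{IS07},
with distortion $2^{O(g)}$. Borradaile, Lee, and Sidiropoulos \cite{BLS09}
obtained $O(g^2)$, together with a lower bound of $\Omega(\log g)$ that was then
met in \cite{Sid10}.

The closest work is \cite{MS12}, from which we take the plan of finding
planarizing root paths without a drawing. There the paths come from recursive
balanced separators, computed with caterpillar decompositions and the
semidefinite programming algorithm of Feige, Hajiaghayi, and Lee \cite{FHL08}.
Since the number of paths depends on $n$, the case $g\leq\log n$ is treated
separately, with the exact genus algorithm of Kawarabayashi, Mohar, and Reed
\cite{KMR08}. Sections~\ref{sec:disks} and~\ref{sec:search} replace all of this.
A second proof of Theorem~\ref{thm:main} follows from \cite{Sid10} and the later
algorithm of Kawarabayashi and Sidiropoulos \cite{KS15}, which builds on
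\cite{CS13} and finds a drawing of Euler genus $g^{O(1)}$. That algorithm is
considerably more involved, and it also calls \cite{KMR08}.

Our decomposition into disks is a variant of the tree--cotree constructions of
Eppstein \cite{Epp03}, and Erickson and Whittlesey \cite{EW05}. The count of
disks is the classical count of triangles in a one-vertex triangulation; for its
dual form see Erickson and Har-Peled \cite{EH04}. What appears to be new is the
exchange step, and the use of this decomposition to bound a local optimum.

Section~\ref{sec:embedding} streamlines known ideas. Random orders and radii,
and their analysis, come from \cite{CKR01,FRT03}. Using paths as centers, and
cutting by distance from the root, is due to \cite{Sid10}. Attaching copies of
the planar remainder comes from the Peeling Lemma of Lee and Sidiropoulos
\cite{LS09}. We merge the tree embedding of \cite{Sid10} and the peeling step
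into one construction, with one analysis.

\subsection{Preliminaries}\label{sec:prelims}

The input graph $G$ is connected (otherwise treat each component separately),
and has $n$ vertices and shortest-path metric $d$. Let $T$ be a spanning tree
with root $r$. A \emph{root path} is a path of $T$ that starts at $r$. For
$X\subseteq V(G)$, we write $T(X)$ for the set of vertices on the root paths
ending in $X$. Note that if $u\notin T(X)$, then no descendant of $u$ is in
$T(X)$.

\paragraph{Graphs on surfaces}
A sphere with $g$ handles has \emph{Euler genus} $2g$, and a sphere with $g$
crosscaps has Euler genus $g$. The genus of a graph may be taken to count either
handles or crosscaps. In both cases, if $G$ has genus $g>0$, then the least Euler
genus $\gamma$ of a surface on which $G$ can be drawn satisfies
$1\leq\gamma\leq 2g$. In a drawing on such a surface every face is an open disk
\cite{You63}. Any drawing whose faces are open disks obeys Euler's formula:
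vertices minus edges plus faces equals $2-\gamma$. See \cite{MT01} for
background. Planarity can be tested in linear time \cite{HT74}.

\paragraph{Metric embeddings}
A \emph{stochastic embedding of $G$ into planar graphs with distortion at most
$D$} is a random planar graph $H$ with edge lengths, and a random map
$f:V(G)\to V(H)$, such that for all $x,y\in V(G)$,
\[
d_H(f(x),f(y))\geq d(x,y)\ \mbox{ always,}\qquad
\mathbb{E}[d_H(f(x),f(y))]\leq D\cdot d(x,y).
\]
We may assume that all lengths are positive integers. Indeed, contract the edges
of length zero, which does not increase the genus. Then rescale so that the
shortest edge has length $1$, and round all lengths up. This costs a factor of at
most $2$ in the distortion. Running times are measured in the bit size of the
input.

\begin{theorem}[Klein, Plotkin \& Rao \cite{KPR93}, Rao \cite{Rao99}]\label{thm:kpr}
There is a constant $\beta\geq 1$ with the following property. Given a planar
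graph $P$ with edge lengths, and $\Delta>0$, one can sample in polynomial time a
partition of $V(P)$ such that $d_P(x,y)\leq\Delta$ for all $x,y$ in the same
part, and the ends of any edge of length $\ell$ lie in different parts with
probability at most $\beta\ell/\Delta$.
\end{theorem}

\section{Shielding Sets in Embedded Graphs}\label{sec:disks}

In this section and the next, $G$ has genus $g>0$, and $T$ is any spanning tree
of $G$ with root $r$.

\begin{definition}[Shielding]
A set $Z\subseteq V(G)$ \emph{shields} a vertex $v$ if either $v\in T(Z)$, or the
component of $G\setminus T(Z)$ containing $v$ is planar.
\end{definition}

\begin{lemma}[Existence of shielding sets]\label{lem:disks}
There is a family of at most $4g$ sets, each of at most six vertices, such that
every vertex of $G$ is shielded by one of them.
\end{lemma}
\begin{proof}
Draw $G$ on a surface of least Euler genus $\gamma$. Add diagonals to the faces,
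allowing loops and parallel edges, until every boundary walk has length at most
three. Call the resulting graph $G^+$, and call its edges outside $T$
\emph{chords}. For a subgraph of $G^+$, the \emph{size} of a face is the number
of chords on its boundary walk, counted with multiplicity. Let $K$ be a subgraph
of $G^+$ with as few edges as possible, subject to the following conditions:
\begin{description}
\item{(i)} $K$ consists of a subtree of $T$ containing $r$, and of some chords
with both ends in this subtree.
\item{(ii)} Every face of $K$ is an open disk of size at most three.
\end{description}
Such a subgraph exists, since $G^+$ satisfies both conditions. No vertex other
than $r$ has degree one in $K$, since deleting it would preserve (i) and (ii).

We first count the faces. If $K$ has $p$ faces and $m$ chords, then Euler's
formula reads $1-m+p=2-\gamma$. In particular $m\geq 1$. Suppose that $p\geq 2$,
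and let $F$ be a face. The edges that have $F$ on exactly one side form a
non-empty subgraph with even degrees. This subgraph contains a cycle, and hence a
chord. Deleting that chord merges $F$ with a different face into an open disk,
whose size is the sum of the two sizes minus two. By minimality this exceeds
three, so $F$ has size exactly three. Therefore $2m=3p$, and Euler's formula
gives $p=2\gamma-2$. Thus, whether $p=1$ or $p\geq 2$, we have $p\leq 4g$, and
every face has a chord on its boundary.

For a face $F$, let $Z_F$ be the set of ends of the chords on its boundary. Then
$1\leq|Z_F|\leq 6$. We claim that every vertex on the boundary of $F$ is in
$T(Z_F)$. Otherwise, let $u$ be a counterexample of largest depth in $T$; note
that $u\neq r$. No chord of the boundary walk is incident with $u$, and by the
choice of $u$, no child of $u$ is on the walk. So the walk arrives at $u$ along
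the edge from its parent, and immediately leaves along the same edge. This means
that $u$ has degree one in $K$, a contradiction.

Finally, every vertex $v$ of $G$ lies in the closure of some face $F$ of $K$.
Suppose that $v\notin T(Z_F)$. By the claim, the component of
$G\setminus T(Z_F)$ containing $v$ is disjoint from the boundary of $F$. It is
therefore drawn inside the disk $F$, and so it is planar. Hence $Z_F$ shields $v$.
\qed
\end{proof}

\section{Computing Planarizing Paths by Local Search}\label{sec:search}

Call a set $X\subseteq V(G)$ \emph{planarizing} if $G\setminus T(X)$ is planar.

\begin{lemma}[Exchanging paths]\label{lem:exchange}
If $X$ is planarizing, and $Z$ shields every vertex of $W\subseteq X$, then
$X'=(X\setminus W)\cup Z$ is planarizing.
\end{lemma}
\begin{proof}
Suppose that $G\setminus T(X')$ has a non-planar component $C$. Then $C$ meets
$T(X)$ but not $T(X\setminus W)$, so it contains a vertex $u$ of the root path of
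some $w\in W$. Since $u\notin T(Z)$, the tree path from $u$ down to $w$ avoids
$T(Z)$. Hence $w$ lies in the component of $G\setminus T(Z)$ that contains $C$.
This component is non-planar, although $Z$ shields $w$, a contradiction.
\qed
\end{proof}

\begin{lemma}[Computing a planarizing set]\label{lem:paths}
Given only $G$ and $T$, one can compute in polynomial time a planarizing set $X$
with $|X|\leq 24g$.
\end{lemma}
\begin{proof}
Start with $X=V(G)$, and repeat the following step for as long as it applies.
\begin{quote}
If some set $Z$ of at most six vertices shields at least seven vertices of $X$,
then remove those vertices from $X$, and add $Z$.
\end{quote}
By Lemma~\ref{lem:exchange}, the set $X$ stays planarizing. Each step decreases
$|X|$, so there are at most $n$ steps. To perform a step, we try all $O(n^6)$
sets $Z$, and test the components of $G\setminus T(Z)$ for planarity. At the end,
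each of the at most $4g$ sets of Lemma~\ref{lem:disks} shields at most six
vertices of $X$. Together they shield all of $X$, so $|X|\leq 24g$.
\qed
\end{proof}

\section{Computing the Embedding from the Paths}\label{sec:embedding}

This section gives a direct proof of the following lemma.

\begin{lemma}[Sidiropoulos \cite{Sid10}]\label{lem:embedding}
Suppose we are given shortest paths $P_1,\ldots,P_k$ in $G$, with $k\geq 1$, all
starting at a vertex $r$, such that $P_0=G\setminus\bigcup_{j=1}^k V(P_j)$ is
planar. Then we can sample in polynomial time from a stochastic embedding of $G$
into planar graphs with distortion $O(\log(k+1))$.
\end{lemma}

\paragraph{The random choices}
Let $h(x)=d(r,x)$, and let $L\geq 1$ be the least integer with
$2^{L-1}\geq\max_x h(x)$. Put the indices $1,\ldots,k$ in a uniformly random
order. For every \emph{level} $i\in\{0,\ldots,L\}$ make the following choices.
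All choices are independent.
\begin{itemize}
\item A radius $R_i$, uniform in $\{2^{i-1},\ldots,2^i-1\}$, except that $R_0=0$.
\item A partition of $V(G)$ into \emph{slabs} according to the value of
$\lfloor (h(x)+s_i)/2^i\rfloor$, where $s_i$ is uniform in $\{0,\ldots,2^i-1\}$.
\item A partition of $V(P_0)$ into \emph{clusters}, given by
Theorem~\ref{thm:kpr} with $\Delta=2^i$.
\end{itemize}

The \emph{leader} $c_i(x)$ of a vertex $x$ is the first index $j$ in the order
with $d(x,P_j)\leq R_i$, or $0$ if there is no such index. At level $L$ all
vertices have the same leader $c^*$, the first index of the order. At level $0$
we have $x\in V(P_{c_0(x)})$. If $c_i(x)=0$, then $x\in V(P_0)$, and the leader
of $x$ is $0$ at all lower levels too. Let $\pi_i(x)$ be a vertex of $P_{c_i(x)}$
nearest to $x$. Then $d(x,\pi_i(x))\leq 2^i$, and $\pi_i(x)=x$ if $c_i(x)=0$.

We say that $x$ \emph{switches} at level $i<L$ if $c_i(x)\neq c_{i+1}(x)$. This
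implies $c_{i+1}(x)\neq 0$. At such a level, $x$ receives the \emph{label}
$(i,c_i(x),S)$, where $S$ is its level-$i$ slab if $c_i(x)\neq 0$, and its
level-$i$ cluster if $c_i(x)=0$. If $x$ and $z$ receive the same label at level
$i$, then
\begin{equation}\label{eq:close}
d(x,z)\leq 5\cdot 2^i .
\end{equation}
Indeed, if the leader is $0$, then even $d_{P_0}(x,z)\leq 2^i$. Otherwise
$\pi_i(x)$ and $\pi_i(z)$ lie on one shortest path from $r$, so their distance is
$|h(\pi_i(x))-h(\pi_i(z))|\leq|h(x)-h(z)|+2\cdot 2^i\leq 3\cdot 2^i$.

\paragraph{The planar graph}
The \emph{word} of $x$ is the list of its labels, by decreasing level. For every
sequence $w$ that is a prefix of some word, take a new copy $H_w$ of $P_c$, where
$c$ is the leader in the last label of $w$, or $c=c^*$ if $w$ is empty. Thus, if
$w$ consists of the labels of $x$ at levels $i$ and above, then $H_w$ is a copy
of $P_{c_i(x)}$. We write $\bar u$ for the vertex of $G$ of which $u$ is a copy.

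For each non-empty prefix $w$, let $i$ be the level of its last label, and let
$w'$ be $w$ without that label. Choose one vertex $z$ whose word begins with $w$.
Join the copy of $\pi_i(z)$ in $H_w$ to the copy of $\pi_{i+1}(z)$ in $H_{w'}$ by
an edge of length $d(\pi_i(z),\pi_{i+1}(z))$. We call this edge the \emph{link}
of $w$. Let $H$ be the resulting graph, and let $f(x)$ be the copy of $x$ in
$H_w$, where $w$ is the whole word of $x$.

The links join planar graphs along the tree of prefixes, so they are bridges, and
$H$ is planar. There are at most $nL+1$ prefixes, so the construction takes
polynomial time. Every edge $uv$ of $H$ has length at least $d(\bar u,\bar v)$.
Hence
\begin{equation}\label{eq:dominate}
d_H(u,v)\geq d(\bar u,\bar v)\qquad\mbox{for all } u,v\in V(H),
\end{equation}
and $f$ is non-contracting. Equality holds in \eqref{eq:dominate} if $uv$ is a
link, or if $u$ and $v$ lie in the same copy of one of $P_1,\ldots,P_k$.

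\begin{lemma}[Reaching a prefix]\label{lem:climb}
Let $0\leq i<L$, and let $w$ consist of the labels of $x$ at levels above $i$.
Then $H_w$ has a vertex $u$ with $d_H(f(x),u)\leq 56\cdot 2^i$.
\end{lemma}
\begin{proof}
Let $i_1<\cdots<i_t\leq i$ be the levels of the other labels of $x$. Let $p_sq_s$
be the link of the prefix of the word of $x$ that ends at level $i_s$, with $p_s$
in the copy belonging to that prefix. Put $q_0=f(x)$, and walk through
$q_0,p_1,q_1,\ldots,p_t,q_t$. The last vertex $u=q_t$ lies in $H_w$.

By \eqref{eq:close}, both $\bar p_s$ and $\bar q_s$ are within distance
$7\cdot 2^{i_s}$ of $x$, and so is $\bar q_{s-1}$. Hence the link $p_sq_s$ has
length at most $14\cdot 2^{i_s}$. The vertices $q_{s-1}$ and $p_s$ lie in a
common copy of some $P_c$. If $c\neq 0$, then their distance in $H$ is also at
most $14\cdot 2^{i_s}$. If $c=0$, then $s=1$, because a label with leader $0$ ends
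the word. In this case $x$ and $\bar p_1$ are in the same level-$i_1$ cluster, so
$d_H(q_0,p_1)\leq 2^{i_1}$. The total length is at most
$28\sum_s 2^{i_s}\leq 56\cdot 2^i$.
\qed
\end{proof}

In particular, taking $i=L-1$, the image of $f$ lies in one component of $H$, and
any other component can be discarded. We can now bound the distortion.

\begin{proof}[of Lemma~\ref{lem:embedding}]
Summing along shortest paths, it suffices to show that
$\mathbb{E}[d_H(f(x),f(y))]=O(\log(k+1))\cdot\ell$ for every edge $xy$ of length
$\ell$. For $0\leq i<L$ define the following events:
\begin{description}
\item{$A_i$:} $c_i(x)\neq c_i(y)$.
\item{$B_i$:} $c_i(x)=c_i(y)$, both vertices switch at level $i$, and their labels
at this level differ.
\end{description}

If $x$ and $y$ have the same word, then their images lie in one copy of a shortest
path, or of the induced subgraph $P_0$. Their distance is then at most $\ell$.
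Otherwise, let $i$ be the highest level at which the words differ, possibly
because only one of them has a label there. Let $w$ be their common prefix above
level $i$. Then $c_{i+1}(x)=c_{i+1}(y)$, so $A_i$ or $B_i$ occurs. Since one of
the two vertices switches at level $i$, the graph $H_w$ is a copy of a shortest
path. Let $u,v\in V(H_w)$ be given by Lemma~\ref{lem:climb} for $x$ and $y$. By
\eqref{eq:dominate},
\[
d_H(u,v)=d(\bar u,\bar v)\leq d(\bar u,x)+\ell+d(y,\bar v)\leq\ell+112\cdot 2^i,
\]
and so $d_H(f(x),f(y))\leq\ell+224\cdot 2^i$. It follows that
\begin{equation}\label{eq:sum}
\mathbb{E}[d_H(f(x),f(y))]\leq
\ell+224\sum_{i<L}2^i\bigl(\Pr[A_i]+\Pr[B_i]\bigr).
\end{equation}

Given numbers $a_1,\ldots,a_k$, call $j$ a \emph{record} if $a_j<a_{j'}$ for every
$j'$ that precedes $j$ in the random order. The index in position $t$ is a record
with probability at most $1/t$. So the expected number of records is at most
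$\eta=1+\ln k$. We apply this twice.

First, let $a_j$ be the smaller, and $b_j$ the larger, of $d(x,P_j)$ and
$d(y,P_j)$. Then $b_j-a_j\leq\ell$. If $A_i$ occurs, then some index $j$ has
$a_j\leq R_i$. The first such $j$ is a record. It also satisfies $R_i<b_j$, since
otherwise it would be the leader of both vertices. Every integer $t$ is a possible
value of at most one radius, and $\sum_i 2^i\Pr[R_i=t]\leq 2$. Since the radii are
independent of the order,
\[
\sum_{i<L}2^i\Pr[A_i]\leq
\sum_{j=1}^k\Pr[j\mbox{ is a record}]\sum_{i<L}2^i\Pr[a_j\leq R_i<b_j]
\leq 2\ell\eta .
\]

Second, condition on the order and the radii. This fixes all leaders and switches.
The event $B_i$ requires that $x$ switches at level $i$ and that $c_i(x)=c_i(y)$.
If this leader is not $0$, then $B_i$ requires $x$ and $y$ to be in different
slabs, which has probability at most $|h(x)-h(y)|/2^i\leq\ell/2^i$. If it is $0$,
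then $xy$ is an edge of $P_0$, and $B_i$ requires its ends to be in different
clusters, which has probability at most $\beta\ell/2^i$. Therefore
\[
\sum_{i<L}2^i\Pr[B_i]\leq
\beta\ell\cdot\mathbb{E}[\mbox{number of switches of }x].
\]
If $x$ switches at level $i$, then $j=c_{i+1}(x)$ is a record for the numbers
$d(x,P_1),\ldots,d(x,P_k)$, and $R_i<d(x,P_j)\leq R_{i+1}$. So different switches
give different records, and the last expectation is at most $\eta$.

By \eqref{eq:sum}, the distortion is at most $1+224(2+\beta)(1+\ln k)$.
\qed
\end{proof}

\section{Putting the Two Steps Together}

\begin{proof}[of Theorem~\ref{thm:main}]
Make the lengths positive integers as in Section~\ref{sec:prelims}. If the
resulting graph is planar, output it. Otherwise, compute a shortest-path tree $T$
from an arbitrary root $r$. Lemma~\ref{lem:paths} gives between $1$ and $24g$ root
paths of $T$ whose deletion leaves a planar graph. These are shortest paths
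starting at $r$, so Lemma~\ref{lem:embedding} turns them into a stochastic
embedding into planar graphs with distortion $O(\log(24g+1))=O(\log(g+1))$. Both
steps run in polynomial time, and neither uses a drawing or the value of $g$.
\qed
\end{proof}

\end{document}
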